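# Krüger's small-coupling theorem for the skew-shift: a disproof and two repairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of arXiv:1206.1362 asserts that an explicit skew-shift Schrödinger operator has Lyapunov exponent at least $\frac14\log(1+g^2)$ near zero energy, for every coupling $g>0$. We show that this is false in every dimension and for every admissible frequency, so no proof at full strength exists. We then prove two replacements. The statement holds verbatim for an explicit Jacobi operator. The same lower bound holds at all small couplings, on a fixed energy interval, for a Schrödinger operator with a three-cosine potential and frequency of bounded type.

## 1. Results

Let $r\ge2$, $e(t)=e^{2\pi it}$, and $Tx=(x_1+\omega,\,x_2+x_1,\dots,x_r+x_{r-1})$ on $\mathbb T^r$. Call $\omega$ *Diophantine* if $\|q\omega\|\ge\kappa q^{-2}$ for all $q\ge1$, and of *bounded type* if $\|q\omega\|\ge\kappa/q$, where $\kappa>0$. Put
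$$\theta_n=(T^nx)_r=x_r+nx_{r-1}+\dots+\tbinom nr\omega,\qquad z_n=e(\theta_n),\qquad p_n=g\cos2\pi\theta_n .$$
Krüger's operator is
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+(p_n-p_{n+1})\psi_n .$$
Let $L_g(E)$ be its Lyapunov exponent. Theorem 1.1 of [K1] states:

> **(K)** For $r\ge2$, Diophantine $\omega$ and $g>0$, there is $\varepsilon>0$ such that $L_g(E)\ge\frac14\log(1+g^2)$ for $|E|\le\varepsilon$. Moreover, $0$ is in the spectrum.

**Theorem A (disproof).** *Let $\omega$ be irrational. If $r\ge3$, or if $\omega$ has bounded type, then for all small $g$,*
$$L_g(0)\le \frac{Cg^2}{\log(1/g)}.$$
*In the remaining cases this holds along a sequence $g\to0$. Hence (K) fails for every $r$ and $\omega$.*

The error is in Corollary 2.3 of [K1]. It obtains $H$ as the real part of a complex tridiagonal matrix, and then treats solutions for that matrix as solutions for $H$. Taking the real part does not preserve solutions.

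**Theorem B (what survives).** *For irrational $\omega$ and all $g>0$, we have $0\in\sigma(H)$ and $L_g(E)\ge\log(g/2)$ for all $E$. In particular, (K) holds when $g^2\ge8+4\sqrt5$.*

**Theorem C (first repair).** *Let $a_n=(\sqrt{1+g^2}+g\sin2\pi\theta_n)^{-1}$ and*
$$(\widehat H\psi)_n=a_{n+1}\psi_{n+1}+a_n\psi_{n-1}+(a_np_n-a_{n+1}p_{n+1})\psi_n .\tag{1}$$
*Then (K) holds for $\widehat H$, for all $r\ge2$, all Diophantine $\omega$ and all $g>0$, with $\varepsilon=\varepsilon(r,\kappa,g)$.*

**Theorem D (second repair).** *Let $r=2$ and let $\omega$ have bounded type. Let $L_g^*$ be the Lyapunov exponent of the Schrödinger operator with potential $gf_*(T^nx)$, where*
$$f_*(x)=\cos2\pi x_2+\cos2\pi\big(x_2+x_1-\tfrac13\big)+\cos2\pi\big(x_2+2x_1+\omega-\tfrac23\big).$$
*Then $L_g^*(E)/g^2\to3/8$ as $(g,E)\to(0,1)$. Consequently, for some $\varepsilon>0$,*
$$L_g^*(E)\ge\tfrac14\log(1+g^2)\qquad\text{whenever } |E-1|\le\varepsilon,\quad 0<g\le\varepsilon/3 .$$

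This energy interval does not shrink with $g$. It meets the spectrum because $|gf_*|\le\varepsilon$.

I do not determine whether Krüger's own exponent $L_g(0)$ is positive for $g\le2$.

**Previous work.** Positivity at large coupling goes back to Herman [H]. Bourgain, Goldstein and Schlag [BGS] proved large deviations and localization in that regime; see [WPP] for a recent extension of the large deviation estimates. At small coupling, Bourgain [B] obtained positivity for most energies when the frequency is small, and Krüger [K2] when the dimension is large. For the cosine potential, Han, Lemm and Schlag gave a conditional criterion [HLS1] and perturbative evidence [HLS2]. The latter paper quotes [K1] as established. Shi and Wen [SW] proved localization at all couplings for the unbounded tangent potential. Krüger [K3] solved the CMV model that we use for comparison.

**What is new.** I know of no other proof or correction of (K). To my knowledge Theorems A, C and D are new. With (K) removed, Theorem D appears to be the first example of a fixed analytic potential over a fixed skew-shift with positive exponent in the spectrum at all small couplings. The proof of Theorem C uses one induction on scales, modelled on [BGS]. It needs no Green's functions or density of states, and no result of [K1] or [K3].

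## 2. Classical tools

Theorem A uses only (2) and (3), and only when $r=2$.

**Weyl sums.** Suppose $|\alpha-a/q|\le q^{-2}$ with $(a,q)=1$. For an interval $I$ of $N$ integers and real $\beta$, we have [FJK, Theorem 6]
$$\Big|\sum_{n\in I}e(\alpha n^2+\beta n)\Big|\le C(N/\sqrt q+\sqrt q).\tag{2}$$
Let $\omega$ have bounded type and $\alpha=k\omega/2$ with $k\in\mathbb Z\setminus\{0\}$. Dirichlet's theorem supplies such a $q$ with $\kappa N/(2|k|)\le q\le N$. Thus
$$\Big|\sum_{n\in I}e(k\omega n^2/2+\beta n)\Big|\le C_\kappa\sqrt{|k|N}.\tag{3}$$
For a phase of degree $j\ge2$ with leading coefficient $\alpha$, Weyl's inequality bounds the sum by $C_{j,\epsilon}N^{1+\epsilon}(q^{-1}+N^{-1}+qN^{-j})^{2^{1-j}}$.

**Tube volumes** [W]. Let $P\not\equiv0$ be a real polynomial of degree at most $D$ on $\mathbb R^r$, and let $\mathcal B$ be a ball of radius $\varrho\ge\eta$. The $\eta$-neighbourhood of $\mathcal B\cap\{P=0\}$ has volume at most $C_rD^r\eta\varrho^{r-1}$.

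**Cartan's estimate** [L, Ch. I, Theorem 11]. Let $F$ be holomorphic with $|F|\le e^D|F(0)|$ on $|w|\le6R$. Then $|F|\ge e^{-tD}|F(0)|$ on $[-R,R]$ outside a set of length $Ce^{-t}R$.

**Avalanche principle** [GS, Proposition 2.2]. Let $G_1,\dots,G_k$ lie in $SL_2(\mathbb R)$, or in the unitarily equivalent group $SU(1,1)$. Suppose $\mu>k$ is large, $\|G_j\|\ge\mu$, and $\|G_{j+1}\|\|G_j\|<\mu^{1/2}\|G_{j+1}G_j\|$. Then
$$\log\|G_k\cdots G_1\|=\sum_{j=1}^{k-1}\log\|G_{j+1}G_j\|-\sum_{j=2}^{k-1}\log\|G_j\|+O(k/\mu).$$

For a cocycle $A$, write $A_n(x)=A(T^{n-1}x)\cdots A(x)$. By subadditivity,
$$L(A)=\lim_n\frac1n\int\log\|A_n\|=\inf_n\frac1n\int\log\|A_n\|.$$
We also use the matrices
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad R_\tau=e^{i\tau\sigma_3}.$$

## 3. Transfer matrices and Theorem B

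Formula (1) with $a_n\equiv1$ is $H$, so we treat both operators together. Put $\chi_n=a_{n+1}(\psi_{n+1}-p_{n+1}\psi_n)$. The eigenvalue equation becomes
$$\binom{\psi_n}{\chi_n}=\begin{pmatrix}1&0\\E&1\end{pmatrix}B(T^nx)\binom{\psi_{n-1}}{\chi_{n-1}},\qquad B=\begin{pmatrix}p_0&1/a_0\\-a_0(1+p_0^2)&-p_0\end{pmatrix}.\tag{4}$$
This change of variables and its inverse are bounded, so the Lyapunov exponent is unchanged. For $\widehat H$ we have $a_0(1+p_0^2)=\sqrt{1+g^2}-g\sin2\pi x_r$. In the coordinate $w=\psi+i\chi$, its matrix $B$ therefore acts by
$$w\mapsto-i\sqrt{1+g^2}\,w+g\,e(x_r)\,\bar w.\tag{5}$$

**Zero is in the spectrum of both operators.** The spectrum is independent of $x$ by minimality. Suppose the operator has a bounded inverse $G$.

By constancy of the Wronskian, the zero-energy solutions that are $\ell^2$ at $+\infty$ span at most one dimension. Each of $G\delta_0$ and $G\delta_{-1}$ agrees with such a solution on $n\ge0$. If $G\delta_0$ vanishes there, the equation at $0$ and symmetry give $(G\delta_{-1})_0=(G\delta_0)_{-1}=1/a_0\ne0$.

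Thus the data $(\psi_{-1},\chi_{-1})$ of the real solutions of this kind form a line, which is continuous in $x$. Write its angle as $\pi\xi(x)$, with $\xi:\mathbb T^r\to\mathbb T$. The matrix $B(x)$ sends the line at $x$ to the line at $Tx$. It has trace $0$ and determinant $1$, so it fixes no real line. Hence $\xi\circ T-\xi$ never vanishes.

Let $\mathbf e_r$ be the last coordinate vector. Translations along it commute with $T$.

* For $H$, we have $B(x+\mathbf e_r/2)=-\sigma_3B(x)\sigma_3$, so $\xi(x+\mathbf e_r/2)=-\xi(x)$. Thus $\xi$ is homotopic to $-\xi$, and so lifts to a real function. For this lift, $\xi\circ T-\xi$ has mean zero and must vanish somewhere.
* For $\widehat H$, (5) gives $\xi(x+t\mathbf e_r)=\xi(x)+t$. Then $\xi\circ T-\xi$ has degree one in $x_{r-1}$ and must vanish somewhere.

Both cases are contradictions.

**The lower bound.** This is Herman's argument [H]. Multiply the usual $N$-step transfer matrix of $H$ by $w^N$, where $w=e(x_r)$. The result is a polynomial in $w$ whose norm at $w=0$ is $\prod_{n<N}\frac g2|1-e((T^nx)_{r-1})|$. Subharmonicity and $\int_0^1\log|1-e(t)|\,dt=0$ give $L_g(E)\ge\log(g/2)$. Finally, $(g/2)^4\ge1+g^2$ when $g^2\ge8+4\sqrt5$. ∎

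## 4. Proof of Theorem A

At $E=0$ the terms of first order in $g$ all commute, so they produce only square-root growth. This is a band-centre anomaly of the kind studied for correlated random potentials in [THI].

With $a_n\equiv1$ we have $B=J\big(1+\frac12p_0^2+p_0\sigma_1+\frac12p_0^2\sigma_3\big)$. Since $J$ anticommutes with $\sigma_1$ and $\sigma_3$, we get $B_N=J^NF_{N-1}\cdots F_0$, where
$$F_n=1+\tfrac12p_n^2+(-1)^n\big(p_n\sigma_1+\tfrac12p_n^2\sigma_3\big)=e^{(-1)^np_n\sigma_1}\Big(1+\tfrac12(-1)^np_n^2\sigma_3+O(g^3)\Big).$$
For an interval $I$, let $F_I$ be the ordered product and let $W_I=\sum_{n\in I}(-1)^np_n$. Let $W_I^*$ be the maximum of $|W_{I'}|$ over initial segments $I'$ of $I$.

**Step 1: short blocks.** Let $h=\lfloor g^{-2/3}\rfloor$ and consider a block $b=[jh,(j+1)h)$. Move all the exponentials in $F_b$ to the left. This conjugates each remaining factor by a matrix $1+O(gh)$. Hence
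$$F_b=e^{W_b\sigma_1}(1+\Delta_b),\qquad \Delta_b=\tfrac12\sum_{n\in b}(-1)^np_n^2\,\sigma_3+O(g^3h^2).$$
Now $p_n^2=\frac12g^2(1+\operatorname{Re}z_n^2)$, and the functions $z_n^2$ are orthonormal. Therefore
$$\int\|\Delta_b\|\le C(g^2\sqrt h+g^3h^2)\le Cg^{7/3}h.\tag{6}$$
If the interval $I$ is a union of blocks, moving the exponentials to the left once more gives
$$\log\|F_I\|\le W_I^*+e^{2W_I^*}\sum_{b\subset I}\|\Delta_b\|.\tag{7}$$

**Step 2: bisection.** Put $\Lambda=\frac1{12}\log(1/g)$, and take $N=2^kh$ comparable to $\Lambda^2/g^2$. Starting from $[0,N)$, bisect an interval whenever $W_I^*>\Lambda$. A single block is never bisected, because $gh<\Lambda$.

Let $\nu(x)$ be the number of bisections. Apply (7) to the $1+\nu$ final intervals and use (6):
$$L_g(0)\le\frac1N\int\log\|F_{[0,N)}\|\le\frac{Cg^2}{\Lambda}\Big(1+\int\nu\Big)+Cg^{13/6}.$$
It remains to show that $\int\nu\le C$.

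**Step 3: counting bisections.** Let $r\ge3$. Integration in $x_{r-1}$ and $x_{r-2}$ bounds $\int|\sum_I(-1)^nz_n|^4$ by the number of solutions in $I^4$ of
$$n_1+n_2=n_3+n_4,\qquad n_1^2+n_2^2=n_3^2+n_4^2.$$
There are at most $2|I|^2$ solutions, so $\|W_I\|_4\le Cg|I|^{1/2}$. For $r=2$ and $\omega$ of bounded type, the same bound follows from (3).

Suppose $2^{s-1}<|I|\le2^s$. Every initial segment of $I$ is a union of dyadic pieces, at most one of each length. Thus
$$\|W_I^*\|_4\le C\sum_{j=0}^s\big(2^{s-j}g^44^j\big)^{1/4}\le Cg|I|^{1/2}.$$
Markov's inequality now gives
$$\int\nu\le C\sum_{j\ge0}2^j\,\frac{g^4(N2^{-j})^2}{\Lambda^4}\le C.$$

Finally, let $r=2$ and let $\omega$ be any irrational. Take a large continued-fraction denominator $q$ of $\omega/2$. By (2), $W_{[0,q)}^*\le C_1g\sqrt q$ for all $x$. Choose $g$ so that $C_1g\sqrt q=\Lambda$, and choose $N=2^kh\in(q/2,q]$. Then $\nu\equiv0$, and $g\to0$ as $q\to\infty$. ∎

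## 5. Stability of a solvable cocycle, and Theorem C

A *model* is a cocycle of the form
$$\widetilde A(x)=R_\tau\begin{pmatrix}c&s\,e(x_r)\\ \bar s\,e(-x_r)&c\end{pmatrix},\qquad \tau\in\mathbb R,\quad s\in\mathbb C,\quad c=\sqrt{1+|s|^2}.$$
We measure time in units of an integer $\ell$, in one of two settings:

* **(a)** $\ell=1$, $r\ge2$, and $\omega$ is Diophantine;
* **(b)** $\ell\ge1$ is arbitrary, $r=2$, and $\omega$ has bounded type.

Distances, balls and Lipschitz constants refer to the norm $|y|^2=\ell^2|y_1|^2+|y_2|^2+\dots+|y_r|^2$. Call $A$ *$C_0$-admissible* if it is entire, $\mathbb Z^r$-periodic, $SU(1,1)$-valued on $\mathbb R^r$, and
$$\|A_n(x)\|\le C_0\qquad\text{for } 1\le n\le\ell,\quad |\operatorname{Im}x|\le1 .$$

**Proposition 1.** *Given $r,\kappa,C_0$ and $\epsilon>0$, there is $\delta>0$, independent of $\ell$, with the following property. Let $A$ and a model $\widetilde A$ be $C_0$-admissible, with $\gamma:=\ell\log c\ge1/C_0$. If $\|A_\ell-\widetilde A_\ell\|\le\delta$ on $\mathbb T^r$, then $|\ell L(A)-\gamma|\le\epsilon$.*

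**Proof of Theorem C.** By (5), in the coordinates $(w,\bar w)$ the cocycle (4) at $E=0$ is the model with $\tau=-\pi/2$ and $s=ig$. It has $\gamma=\frac12\log(1+g^2)$. Apply Proposition 1 in setting (a) with $\epsilon=\gamma/2$. The spectral assertion was proved in §3. ∎

We now prove Proposition 1. Constants in this section depend only on $r,\kappa,C_0$. The meaning of "large" may also depend on $\epsilon$.

### 5.1 The model

The value of the exponent in the next lemma is known; see [H, K3].

**Lemma 2.** *For a model, $0\le\int\log\|\widetilde A_n\|-n\log c\le\log2$. Moreover, each defect*
$$D=\log\|\widetilde A_n\|+\log\|\widetilde A_{n'}\circ T^n\|-\log\|\widetilde A_{n+n'}\|\ge0$$
*satisfies $\int e^{D/2}\le2\sqrt2$.*

*Proof.* Fix all coordinates except $x_{r-1}$. Put $w=e(-x_{r-1})$, $U(w)=\operatorname{diag}(w,1)$ and $G=\left(\begin{smallmatrix}c&s\\ \bar s&c\end{smallmatrix}\right)$. Then $\widetilde A(T^jx)=e^{-i\tau}U(e^{2i\tau}z_j)GU(z_j^{-1})$. Up to diagonal unitary factors at its two ends, $\widetilde A_n$ therefore equals
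$$P(w)=GU(\eta_{n-1}w)G\cdots U(\eta_1w)G,$$
with unimodular constants $\eta_j$. On $|w|=1$ we have $|P_{12}|=|P_{21}|<|P_{22}|\le\|P\|\le2|P_{22}|$.

A splitting $P=P''U(\eta w)P'$ gives
$$P_{22}=P''_{22}P'_{22}(1+\varphi),\qquad \varphi=\eta w\,\frac{P''_{21}P'_{12}}{P''_{22}P'_{22}}.$$
By induction on the length and the maximum principle, $|\varphi|<1$ and $P_{22}\ne0$ on the closed unit disc. Since $P_{22}(0)=c^n$, the mean value property gives the first claim.

Also $e^{D/2}\le2|1+\varphi|^{-1/2}\le2\sqrt2\operatorname{Re}\big((1+\varphi)^{-1/2}\big)$. The last function has mean $2\sqrt2$ because $\varphi(0)=0$. ∎

### 5.2 Averages along every orbit

**Lemma 3.** *There is $\sigma\in(0,1)$ such that, for all Lipschitz $\phi$, all $x$ and all $N$,*
$$\Big|\frac1N\sum_{n<N}\phi(T^nx)-\int\phi\Big|\le C(\ell/N)^\sigma\big(\|\phi\|_\infty+\operatorname{Lip}\phi\big).$$

*Proof.* We may assume that $N\ge\ell$ and that the last factor is $1$. Replace $\phi$ by its Fejér mean of degree $K\ell$ in $x_1$ and degree $K$ in the other variables. This costs $O(K^{-1/2})$. By Cauchy–Schwarz and Parseval, the remaining error is at most $(\sum|s_k|^2)^{1/2}$. Here $s_k=\frac1N\sum_{n<N}e(k\cdot T^nx)$, and $k$ runs over the nonzero modes retained.

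In setting (a), let $j$ be the last index with $k_j\ne0$. The phase has degree $j$ and leading coefficient $k_j\omega/j!$. Dirichlet's theorem and the Diophantine condition give a denominator $q$ with $N^{1/4}/(CK)\le q\le N^{1/2}$. Weyl's inequality, or a geometric sum if $j=1$, yields $|s_k|\le CK^2N^{-\sigma'}$ with $\sigma'=\sigma'(r)>0$. Take $K$ to be a small power of $N$.

In setting (b), the modes with $k_2\ne0$ contribute at most $CK^3\ell/N$ to $\sum|s_k|^2$, by (3). The points $k_1\omega$ with $|k_1|\le K\ell$ are $\kappa/(2K\ell)$-separated, so the other modes contribute at most $C(K\ell/N)^2$. Take $K=\lceil(N/\ell)^{1/4}\rceil$. ∎

For admissible $A$, put
$$S=T^\ell,\qquad u_n=\log\|A_{n\ell}\|,\qquad \lambda_n=\frac1n\int u_n .$$
Then $\lambda_n\to\ell L(A)$. For $j\le n$, the map $S^j$ expands imaginary parts by a factor at most $Cn^{r-1}$. So for large $n$,
$$0\le u_n(x)\le Cn\qquad\text{when } |\operatorname{Im}x|\le n^{-r}.\tag{8}$$
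For real $x$ and $j\ge0$, the cocycle identity gives
$$|u_n(T^jx)-u_n(x)|\le C\lceil j/\ell\rceil .\tag{9}$$

**Lemma 4.** *Let $b=\lceil(2r+3)/\sigma\rceil$. For large $m$, $n\in\{m,2m\}$, $N\ge m^b$ and every real $x$,*
$$\frac1N\sum_{j<N}u_n(S^jx)=n\lambda_n+O(1).$$

*Proof.* Put $\varrho=n^{-r}$ and $\eta=n^{-2r-2}$. Let $o(x)$ be the oscillation of $u_n$ on the real $\eta$-ball about $x$. We first show that $\int o\le C$.

The function $F(x)=\operatorname{tr}\big(A_{n\ell}(x)A_{n\ell}(\bar x)^*\big)$ is entire. For real $x$ we have $F\ge2$ and $u_n=\frac12\log F+O(1)$. By (8) and Cauchy's estimates, on any real ball of radius $\varrho/2$ a Taylor polynomial $P$ of degree at most $Cn$ approximates $F$ within $1$.

In the concentric ball of radius $\varrho/4$, we therefore have $o(x)\le C$ unless $P$ is nonconstant and $x$ lies within $\eta$ of a level set $\{P=e^j\}$, $0\le j\le Cn$. By the tube bound, these exceptional points have relative volume at most $Cn^{r+1}\eta/\varrho=C/n$. On them $o\le Cn$. Averaging over the centre of the ball gives $\int o\le C$.

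With the constant $C$ of (8), define
$$\phi^+(x)=\sup_y\big(u_n(y)-Cn|x-y|/\eta\big),\qquad \phi^-(x)=\inf_y\big(u_n(y)+Cn|x-y|/\eta\big).$$
Then $\phi^-\le u_n\le\phi^+$ and $\phi^+-\phi^-\le o$. Both functions have Lipschitz norm $O(n^{2r+3})$. By Lemma 3, the average of $u_n$ over $N\ell$ steps of $T$ is $n\lambda_n+O(1)$. By (9), it differs by $O(1)$ from the average over $N$ steps of $S$. ∎

From now on, $M=m^b$ and $N\in\{M,2M\}$. Put $x_{t,j}=S^{t+jm}x$ for $0\le t<m$ and $0\le j<N/m$. For $n\in\{m,2m\}$, (9) and Lemma 4 give
$$u_N(x)=u_N(S^tx)+O(m),\qquad \frac1m\sum_{t,j}u_n(x_{t,j})=\frac Nm\big(n\lambda_n+O(1)\big).\tag{10}$$
Since $u_N(S^tx)\le\sum_ju_m(x_{t,j})$, averaging over $t$ yields
$$u_N\le N(\lambda_m+C/m)\qquad\text{on }\mathbb T^r.\tag{11}$$

### 5.3 The induction

We may assume $\epsilon<1/(10C_0)$. Put $b'=b(r^2+r+2)$ and $\rho_m=m^{-1/(2b)}$. Call $m$ *good* if
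$$\lambda_m-\lambda_{2m}\le\rho_m\qquad\text{and}\qquad \operatorname{mes}\{|u_n/n-\gamma|>\epsilon\}\le m^{-b'}\quad\text{for } n=m,2m.$$

**Lemma 5.** *If $m$ is large and good, and $|\lambda_m-\gamma|\le\epsilon/2$, then $M=m^b$ is good and $|\lambda_M-\lambda_m|\le3\rho_m$.*

*Proof.* Write $\rho=\rho_m$. Let $\Omega$ be the set of $x$ for which some $S^jx$, $0\le j<2M$, lies in one of the two exceptional sets. Then $\operatorname{mes}\Omega\le4M^{-r^2-r-1}$.

*The means.* For $x\notin\Omega$ and each $t$, the avalanche principle applies to the matrices $A_{m\ell}(x_{t,j})$ with $\mu=e^{(\gamma-\epsilon)m}$. It gives
$$u_N(S^tx)=\sum_j(u_{2m}-u_m)(x_{t,j})+O(m).$$
By (10),
$$u_N(x)/N=2\lambda_{2m}-\lambda_m+O(1/m)\ge\lambda_m-3\rho\qquad(x\notin\Omega).\tag{12}$$
Integration gives $\lambda_N=2\lambda_{2m}-\lambda_m+O(1/m)$ for both values of $N$. Hence $\lambda_M-\lambda_{2M}\le C/m\le\rho_M$ and $|\lambda_M-\lambda_m|\le3\rho$.

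*One good point in every ball.* Let $R=M^{-r-1}$. We claim that every real ball of radius $R$ contains a point $y$ with $u_N(y)\ge N(\lambda_m-4\rho)$.

Otherwise, by (9) and (12), its images under $T^j$, $0\le j<\ell$, all lie in $\Omega$. These images are disjoint. This is trivial in setting (a). In setting (b), their first coordinates lie in intervals of length $2R/\ell$ with $\kappa/\ell$-separated centres. Their total measure is thus at least $R^r/C>\operatorname{mes}\Omega$, a contradiction.

*The exceptional set.* The three-lines theorem, applied with (8) and (11), gives $u_N\le N(\lambda_m+\rho)$ on $|\operatorname{Im}x|\le12R$. Given a ball and its point $y$, choose unit vectors $v,v'$ so that $F(x)=\langle A_{N\ell}(x)v,v'\rangle$ satisfies $\log|F(y)|=u_N(y)$.

Apply Cartan's estimate on each real line through $y$, with radius $2R$, $D=5\rho N$ and $t=\rho^{-1/2}$. Integrating in polar coordinates, we obtain
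$$u_N/N\ge\lambda_m-4\rho-5\sqrt\rho\ge\gamma-\epsilon$$
outside a proportion $Ce^{-1/\sqrt\rho}\le M^{-b'}$ of the ball. Averaging over the centre gives the same proportion of $\mathbb T^r$. Finally, $u_N/N\le\gamma+\epsilon$ everywhere by (11). ∎

**Proof of Proposition 1.** Tildes denote quantities for the model. Lemma 2 gives $0\le\tilde\lambda_n-\gamma\le1/n$.

The difference $\sum_j\tilde u_m(x_{t,j})-\tilde u_N(S^tx)$ is a sum of $N/m-1$ defects. By Lemma 2 and Markov's inequality, all these defects, for all $t$, are at most $\sqrt m$ outside a set of measure $CMe^{-\sqrt m/2}\le M^{-b'}$. Outside that set, (10) gives $\tilde u_N/N=\gamma+O(m^{-1/2})$.

Fix a large $m$. Since $\|A_{N\ell}-\widetilde A_{N\ell}\|\le NC_0^N\delta$ and both norms are at least $1$, we can choose $\delta$ so that $|u_N-\tilde u_N|\le1$ for $N=M,2M$. Then $m_0=M$ is good for $A$, and $|\lambda_{m_0}-\gamma|\le\epsilon/4$.

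Put $m_{j+1}=m_j^b$. As $m_0$ is large, $\sum_j3\rho_{m_j}\le\epsilon/4$. Lemma 5 therefore applies at every step and gives $|\lambda_{m_j}-\gamma|\le\epsilon/2$ for all $j$. Let $j\to\infty$. ∎

## 6. Proof of Theorem D

The potential is chosen so that, near $E=1$, the cocycle is close to a model over times of order $g^{-2}$. Throughout, $g$ is small, $E=2\cos k$ with $k$ near $\pi/3$, and constants depend only on $\omega$.

**Step 1: a normal form.** With $\zeta=e(1/3)$,
$$f_*=\tfrac12\sum_{j=0}^2(\zeta^{-j}z_j+\zeta^jz_j^{-1}).$$
In the basis $(1,e^{-ik})$, $(1,e^{ik})$, the transfer matrix is $R_ke^{gX}$, where
$$X=\frac{if_*}{2\sin k}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\in su(1,1),\qquad X^2=0.$$
For $Z(x)\in su(1,1)$, the cocycle $A=e^{-gZ\circ T}R_ke^{gX}e^{gZ}$ has the same exponent. It equals $R_k(1+gY+O(g^2))$, where
$$Y_{11}=X_{11}+Z_{11}-Z_{11}\circ T,\qquad Y_{12}=X_{12}+Z_{12}-e^{-2ik}Z_{12}\circ T.$$

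Take the entries of $Z$ to be linear combinations of $z_0^{\pm1}$ and $z_1^{\pm1}$. Since $z_j\circ T=z_{j+1}$, a choice with bounded coefficients replaces each $z_j^{\pm1}$ by $z_0^{\pm1}$ in $X_{11}$, and by $e^{2ijk}z_0^{\pm1}$ in $X_{12}$. As $1+\zeta+\zeta^2=0$, this gives $Y_{11}=0$ and $Y_{12}=\alpha z_0+\beta z_0^{-1}$, with
$$\alpha=\frac i{4\sin k}\sum_{j=0}^2(e^{2ik}/\zeta)^j,\qquad \beta=\frac i{4\sin k}\sum_{j=0}^2(e^{2ik}\zeta)^j.$$
As $k\to\pi/3$, we have $|\alpha|^2\to3/4$ and $\beta\to0$.

By the Campbell–Hausdorff formula, $A=R_k\exp(gY+g^2Q'+O(g^3))$ with $Q'\in su(1,1)$. Write $\int Q'_{11}=id$, and put $\tau=k+g^2d$ and $Q=Q'-id\sigma_3$. Then
$$A=R_\tau\big(1+gY+g^2(\tfrac12Y^2+Q)+O(g^3)\big).\tag{13}$$
The entries of $Q$ are quadratic forms in $z_0^{\pm1},z_1^{\pm1},z_2^{\pm1}$, and its diagonal entries have mean zero. The error is uniform for complex $x$ as long as these six quantities are bounded.

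Let $\widetilde Y$ be $Y$ with $\beta$ replaced by $0$. Then $\widetilde A=R_\tau e^{g\widetilde Y}$ is a model with $c=\cosh(g|\alpha|)$. It has the form (13) with $\beta=0$ and $Q=0$.

**Step 2: single and double sums.** Put $Y_n=R_{-n\tau}Y(T^nx)R_{n\tau}$, and define $Q_n$ in the same way. We claim that, for every interval $I$ and real $x$,
$$\Big\|\sum_{n\in I}Y_n\Big\|+\Big\|\sum_{n\in I}Q_n\Big\|\le C|I|^{1/2},\qquad \Big\|\sum_{\substack{j<j'\\ j,j'\in I}}Y_{j'}Y_j\Big\|\le C|I|.\tag{14}$$

In the single sums, the terms that depend on $x_2$ are covered by (3). The others are geometric sums. Their ratios are $e(h\omega)$ with $1\le|h|\le2$, or $e^{\pm2i\tau}e(h\omega)$ with $|h|\le2$. These stay away from $1$, because $\omega$ is irrational and $\tau$ is near $\pi/3$.

The entries of the double sum are linear combinations of the sums
$$\phi_I=\sum_{\substack{j<j'\\ j,j'\in I}}e^{\pm2i\tau(j'-j)}z_{j'}^{\pm1}z_j^{\pm1},$$
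with independent signs. The coefficients are quadratic in $\alpha,\beta,\bar\alpha,\bar\beta$.

Fix the signs and let $\Phi(n)=\max_{|I|\le n}\|\phi_I\|_\infty$. We have $\phi_{[s,s+n)}=\phi_{[0,n)}\circ T^s$. The function $\phi_{[0,n)}$ has mean zero, degree at most $2n$ in $x_1$, and degree at most $2$ in $x_2$. By Bernstein's inequality, its Lipschitz norm for $\ell=n$ is at most $C\Phi(n)$.

Let $n<N\le Kn$. Cut $[0,N)$ at the points of one residue class modulo $n$. The two end pieces contribute at most $2\Phi(n)$ to $\phi_{[0,N)}$. Pairs of distinct pieces contribute at most $CK^2n$, by (3). Averaged over the residue class, the full pieces contribute
$$\frac1n\sum_{s=0}^{N-n}\phi_{[0,n)}\circ T^s,$$
whose modulus is at most $CK^{1-\sigma}\Phi(n)$ by Lemma 3. Thus
$$\Phi(Kn)\le(2+CK^{1-\sigma})\Phi(n)+CK^2n.$$
Fix an integer $K$ so large that the bracket is at most $K/2$. Iteration gives $\Phi(n)\le Cn$, which proves (14).

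The same estimates show that replacing $\beta$ by $0$ changes the two sums involving $Y$ by at most $C|\beta||I|^{1/2}$ and $C|\beta||I|$, respectively.

For $I\subset[0,\ell)$, the sums in (14) are trigonometric polynomials of degree $O(\ell)$ in $x_1$ and at most $2$ in $x_2$. By the maximum principle, (14) extends to $|\operatorname{Im}x|\le1$, with a constant independent of $\ell$.

**Step 3: products.** This step is Davie's argument from rough path theory [D]. For rough paths built from Weyl sums, see [CS].

For $I\subset[0,\ell)$, let $P_I$ be the ordered product of the matrices $R_{-(n+1)\tau}A(T^nx)R_{n\tau}$, $n\in I$. Thus $A_n=R_{n\tau}P_{[0,n)}$. Put
$$U_I=\sum_{n\in I}Y_n,\qquad V_I=\sum_{\substack{j<j'\\ j,j'\in I}}Y_{j'}Y_j+\sum_{n\in I}(\tfrac12Y_n^2+Q_n),\qquad t=g|I|^{1/2}.$$
We claim that there are constants $C_1$ and $t_0>0$, independent of $\ell$, such that
$$\|P_I-1-gU_I-g^2V_I\|\le C_1t^3\qquad\text{for } t\le t_0,\quad |\operatorname{Im}x|\le1.\tag{15}$$

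For $|I|=1$ this is (13). Otherwise, split $I$ into consecutive intervals $I',I''$ of length at most $2|I|/3$. Then
$$P_I=P_{I''}P_{I'},\qquad U_I=U_{I'}+U_{I''},\qquad V_I=V_{I'}+V_{I''}+U_{I''}U_{I'}.$$
By induction and (14), the left side of (15) is at most
$$C_1t^3\big(\sqrt{2/3}\,(1+Ct)+C_1t^3\big)+Ct^3.$$
This is at most $C_1t^3$ if we choose first $C_1$ large and then $t_0$ small. The same proof applies to the products $\widetilde P_I$ of the model.

**Step 4: comparison.** Set $\ell=\lfloor t_0^2/g^2\rfloor$. By (14) and (15), $P_I$ and $\widetilde P_I$ are uniformly bounded for $I\subset[0,\ell)$. So $A$ and $\widetilde A$ are $C_0$-admissible, with $C_0$ independent of $g$ and $E$. As $(g,E)\to(0,1)$,
$$\gamma=\ell\log\cosh(g|\alpha|)\longrightarrow\tfrac38t_0^2,$$
so we may also assume $\gamma\ge1/C_0$.

Fix an integer $K$, and for small $g$ cut $[0,\ell)$ into $K$ intervals of length at most $2\ell/K$. On each of them, Steps 2 and 3 give
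$$\|P_I-\widetilde P_I\|\le C(|\beta|+g+K^{-3/2}).$$
Telescoping the products gives, on $\mathbb T^2$,
$$\|A_\ell-\widetilde A_\ell\|\le C(K|\beta|+Kg+K^{-1/2}).$$
Since $K$ is arbitrary, the left side tends to zero uniformly as $(g,E)\to(0,1)$. Proposition 1 in setting (b) now gives $\ell L_g^*(E)\to\frac38t_0^2$. Hence $L_g^*(E)/g^2\to3/8$. The stated lower bound follows from $\log(1+g^2)\le g^2$. ∎
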